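\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ne}{\mathrm{N}}

\title{Optimal Kernel Density Estimation with Linked Boundary Conditions via Degenerate Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colbrook, Botev, Kuritz and MacNamara introduced a diffusion kernel estimator for densities on $[0,1]$ whose boundary values have a prescribed ratio. Its mean integrated squared error (MISE) is of order $n^{-4/5}$ if the density has equal slopes at the two endpoints, and of order $n^{-3/4}$ otherwise. We remove the condition on the slopes by letting the diffusivity vanish at the boundary like a fractional power. The estimator remains linear, non-negative, of unit mass and exactly linked. It attains the rate $n^{-4/5}$, with an explicit constant, for every linked density in $H^2$, also with a data-driven stopping time. We then determine the minimax rate among all bona fide kernel estimators, for every H\"older smoothness $s>0$ and every $L^p$ loss, $1\le p\le\infty$, and show that the new estimator attains it. For $s=2$, the classical rate is attainable if and only if $p<5$, whereas beta and gamma kernels are known to fail from $p=4$ onwards. All results also hold for densities with no boundary constraint.
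\end{abstract}

\noindent\textit{Keywords:} density estimation, degenerate diffusion, linked boundary conditions, boundary bias, minimax rates.

\section{Introduction and Background}

Let $X_1,\ldots,X_n$ be independent observations with an unknown density $f_X$ on $[0,1]$. By a kernel density estimator (KDE) we mean any estimator
\begin{equation}\label{kde}
\tilde f(x)=\frac1n\sum_{k=1}^nQ(x,X_k),
\end{equation}
where the Borel function $Q$ may depend on $n$ but not on the data. We call the KDE \emph{bona fide} if $Q\ge0$ and $\int_0^1Q(x,y)dx=1$ for all $y$. Equivalently, $\tilde f$ is a probability density for every sample.

In some applications the density is known to satisfy the \emph{linked boundary condition}
\begin{equation}\label{link}
f_X(0)=rf_X(1)
\end{equation}
for a given $r\ge0$. For instance, cell division forces $r=2$ for the distribution of cells along the cell cycle. Colbrook, Botev, Kuritz and MacNamara \cite{CBKM} constructed a bona fide KDE obeying \eqref{link}. They evolve the empirical measure under the heat equation $f_t=\frac12f_{xx}$, with $f(0,t)=rf(1,t)$ and $f_x(0,t)=f_x(1,t)$. The second boundary condition is needed to conserve mass, but the target has no reason to satisfy it. Their main statistical result \cite[Theorem 5 and Corollary 2]{CBKM} quantifies the cost. For $f_X\in C^2([0,1])$ satisfying \eqref{link}, the optimal asymptotic MISE is $\mathcal O(n^{-4/5})$ if $f_X'(0)=f_X'(1)$, and has exact order $n^{-3/4}$ otherwise.

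Without the link, there are two relevant kinds of remedy for such boundary effects.
\begin{enumerate}
\item[(a)] One can leave the class of bona fide KDEs, using signed boundary kernels \cite{Jones,BEK} or non-linear modifications of them \cite{JF}. Signed kernels reach the classical minimax rate $n^{-s/(2s+1)}$ for H\"older smoothness $s$ and $L^p$ loss, $p<\infty$.
\item[(b)] One can keep $Q\ge0$ and shrink the bandwidth near the boundary, as Bernstein estimators \cite{Vitale,Ciesielski,Leblanc} and beta kernels \cite{Chen} do. This can give a MISE of order $n^{-4/5}$, but these estimators do not obey \eqref{link}. Bertin and Klutchnikoff \cite{BK} proved that, for $s\le2$, beta kernels are minimax when $p<4$ and not when $p\ge4$. The same failure for $p\ge4$ was found for Dirichlet kernels \cite{BGKO} and, recently, for gamma kernels \cite{Ouimet}.
\end{enumerate}
This leaves two questions. Can a linked diffusion reach $n^{-4/5}$ with no condition on the slopes? And how accurate can any bona fide KDE be on an interval?

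This article answers both. We replace the heat equation by $f_t=\frac12(af_x)_x$, where $a$ vanishes at the endpoints like a power $\alpha\in(1/2,1)$ of the distance. The probability flux of every smooth density then vanishes at the boundary, so conservation of mass no longer constrains the slopes. The degeneracy is nevertheless weak enough for the link to be imposed. This gives the rate $n^{-4/5}$ for all linked densities in $H^2$ (Theorem \ref{thm:amise}). With $\alpha=4/5$, the estimator is rate optimal among all bona fide KDEs for every $s$ and $p$ (Theorem \ref{thm:rates}). In particular, the barrier at $p=4$ can be passed, and the true barrier for $s=2$ is at $p=5$. To our knowledge, neither this rate nor a boundary lower bound covering all bona fide KDEs was previously known.

Variable diffusivities were introduced into density estimation by Botev, Grotowski and Kroese \cite{BGK}. The constants in Theorem \ref{thm:amise} have the form that they obtained on the whole line for smooth positive coefficients. The use of a vanishing diffusivity is suggested by the estimators in (b), whose local bandwidth corresponds to the excluded exponent $\alpha=1$.

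Section \ref{sec:model} sets up the model and shows that it defines a bona fide KDE. Section \ref{sec:amise} treats the MISE and the choice of stopping time, and Section \ref{sec:rates} gives the optimal rates. Proofs are collected in the appendices.

\section{The Degenerate Linked--Boundaries Model}\label{sec:model}

Fix $\alpha\in(1/2,1)$ and $\ell\in(0,1]$, and put
\[
q(x)=x(1-x),\qquad a(x)=\min\big\{1,(q(x)/\ell)^\alpha\big\}.
\]
For the MISE it is enough to take $\ell=1$, so that $a=q^\alpha$. Smaller values of $\ell$ are used in Section \ref{sec:rates}. The model is
\begin{equation}\label{pde}
\begin{split}
\frac{\partial f}{\partial t}&=\frac12\frac{\partial}{\partial x}\Big(a\frac{\partial f}{\partial x}\Big),\qquad x\in(0,1),\ t>0,\\
\mathrm{IC:}\quad \lim_{t\downarrow0}f(\cdot,t)&=f_0,\\
\mathrm{BCs:}\quad f(0,t)&=rf(1,t),\qquad (af_x)(0,t)=(af_x)(1,t).
\end{split}
\end{equation}
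The estimator is the solution with $f_0=\frac1n\sum_k\delta_{X_k}$. Taking $a\equiv1$ would give the model of \cite{CBKM}.

To cover densities for which no ratio is known, we also allow the symbol $r=\Ne$. It means that the boundary conditions are replaced by $(af_x)(0,t)=(af_x)(1,t)=0$. We call a function $g$ \emph{linked} if $g(0)=rg(1)$, and regard this condition as empty when $r=\Ne$. \emph{All results below hold for $r\in[0,\infty)\cup\{\Ne\}$.}

\begin{definition}[Solution]
Let $\D_r$ be the set of absolutely continuous $u$ on $[0,1]$ with $au'\in H^1(0,1)$ that satisfy the boundary conditions, and set $\A_ru=\frac12(au')'$ on $\D_r$. A solution of \eqref{pde} is a map $f\in C^1((0,\infty);L^2)$ with values in $\D_r$ such that $\partial_tf=\A_rf$ and $\int gf(\cdot,t)\to\int g\,df_0$ as $t\downarrow0$ for every $g\in C([0,1])$.
\end{definition}

Each restriction on $\alpha$ has a purpose. Since $\alpha<1$, we have $1/a\in L^1$, so functions of finite energy have boundary values. Since $\alpha>1/2$, we have $a\in H^1$. Together with $a(0)=a(1)=0$, this gives the key inclusion
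\begin{equation}\label{key}
\{g\in H^2(0,1):g\text{ is linked}\}\subset\D_r.
\end{equation}

\begin{theorem}[Well-Posedness]\label{thm:wp}
The operator $\A_r$ generates a strongly continuous analytic semigroup $(P_t)$ on $L^2(0,1)$. For $t>0$, $P_t$ has an integral kernel $K_t\in C([0,1]^2)$. For each probability measure $f_0$ on $(0,1)$, the unique solution of \eqref{pde} is $f(x,t)=\int K_t(x,y)df_0(y)$.
\end{theorem}
\begin{proof}See Appendix \ref{app:wp}.\end{proof}

The estimator is therefore
\begin{equation}\label{est}
f(x,t)=\frac1n\sum_{k=1}^nK_t(x,X_k),\qquad\text{with}\quad\E_{f_X}f(\cdot,t)=P_tf_X.
\end{equation}
It retains the structural properties established in \cite{CBKM} for $a\equiv1$.

\begin{theorem}[A Bona Fide Linked Estimator]\label{thm:bf}
For all $t>0$ and $y\in[0,1]$, $K_t(\cdot,y)$ is a linked probability density, and hence so is \eqref{est}. If $f_X$ is continuous and linked, then $\E_{f_X}f(\cdot,t)\to f_X$ uniformly on $[0,1]$ as $t\downarrow0$.
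\end{theorem}
\begin{proof}See Appendices \ref{app:wp} and \ref{app:err}.\end{proof}

\section{Asymptotic Error and Choice of Stopping Time}\label{sec:amise}

We write $\|\cdot\|_p$ for the norm of $L^p(0,1)$. The MISE, $\E_{f_X}\|f(\cdot,t)-f_X\|_2^2$, is the sum of the integrated variance and the integrated squared bias. Define
\[
V_X=\frac1{2\sqrt\pi}\int_0^1\frac{f_X(x)}{\sqrt{a(x)}}dx,\qquad B_X=\|(af_X')'\|_2^2.
\]
Both are finite for $f_X\in H^2$, and $B_X=0$ only for the uniform density.

\begin{theorem}[Asymptotic Bias and Variance without Matching Slopes]\label{thm:amise}
Fix $\alpha$ and $\ell$. Let $f_X\in H^2(0,1)$ be a linked density and let $t_n\to0$. Then, as $n\to\infty$:
\begin{enumerate}
\item The integrated variance satisfies
\[
\int_0^1\mathrm{Var}_{f_X}[f(x,t_n)]dx\sim\frac{V_X}{n\sqrt{t_n}}.
\]
\item Whatever the values of $f_X'(0)$ and $f_X'(1)$, the integrated squared bias satisfies
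\[
\int_0^1\{\E_{f_X}[f(x,t_n)]-f_X(x)\}^2dx=\tfrac14B_Xt_n^2+o(t_n^2).
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:amise}.\end{proof}

Minimizing the sum of the two leading terms gives the following.

\begin{corollary}[Asymptotically Optimal Stopping Time]\label{cor:amise}
If $B_X>0$, the asymptotic MISE is minimized at $t^*=(V_X/(nB_X))^{2/5}$, and
\[
\E_{f_X}\|f(\cdot,t^*)-f_X\|_2^2\sim\tfrac54V_X^{4/5}B_X^{1/5}\,n^{-4/5}.
\]
\end{corollary}

For example, the density $\frac6{11}(2+x-2x^2)$, used as an illustration in \cite{CBKM}, has $r=2$ and unequal slopes. Its MISE improves from order $n^{-3/4}$ to order $n^{-4/5}$. When the slopes agree, the two estimators have the same rate, and we make no claim that either constant is always smaller.

The time $t^*$ depends on $f_X$, but the standard hold-out method (see, for example, \cite{Wegkamp}) does as well. Take $\ell=1$, $n_2=\lceil n/\log n\rceil$ and $n_1=n-n_2$. Let $\hat f_t$ be the estimator \eqref{est} built from $X_1,\ldots,X_{n_1}$. Let $\hat t$ be the smallest minimizer of
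\[
\|\hat f_t\|_2^2-\frac2{n_2}\sum_{k>n_1}\hat f_t(X_k)\qquad\text{over }t\in\mathcal T=\{1/n,2/n,\ldots,1\}.
\]

\begin{theorem}[Data-Driven Stopping Time]\label{thm:cv}
If $\|f_X\|_\infty\le\Lambda$, then for $n\ge n_0(\alpha)$ and with $C=C(\alpha,\Lambda)$,
\[
\E_{f_X}\|\hat f_{\hat t}-f_X\|_2^2\le\Big(1+\frac C{\log n}\Big)\min_{t\in\mathcal T}\E_{f_X}\|\hat f_t-f_X\|_2^2+\frac{C\log^3n}n.
\]
In particular, in the setting of Corollary \ref{cor:amise}, the linked density $\hat f_{\hat t}$ has MISE at most $(1+o(1))\frac54V_X^{4/5}B_X^{1/5}n^{-4/5}$.
\end{theorem}
\begin{proof}See Appendix \ref{app:cv}.\end{proof}

\section{Optimal Rates among Bona Fide Kernel Estimators}\label{sec:rates}

For $s>0$, let $j=\lceil s\rceil-1$ and define the H\"older norm
\[
\|g\|_{(s)}=\sum_{i=0}^j\|g^{(i)}\|_\infty+\sup_{x\ne y}\frac{|g^{(j)}(x)-g^{(j)}(y)|}{|x-y|^{s-j}}.
\]
Let $\Sigma_r(s,\Lambda)$ be the set of linked densities with $\|f_X\|_{(s)}\le\Lambda$. Two rates appear: the classical minimax rate $\phi_n$, and a rate $\rho_n$ that does not depend on $s$,
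\[
\phi_n(s,p)=\begin{cases}n^{-\frac s{2s+1}},&p<\infty,\\[1mm] \big(\frac{\log n}n\big)^{\frac s{2s+1}},&p=\infty,\end{cases}
\qquad
\rho_n(p)=\begin{cases}n^{-2/5},&1\le p<5,\\ n^{-2/5}(\log n)^{1/5},&p=5,\\ n^{-\frac13-\frac1{3p}},&5<p\le\infty.\end{cases}
\]

\begin{theorem}[Exact Rate for Bona Fide Kernel Estimators]\label{thm:rates}
Let $s>0$, $1\le p\le\infty$ and $\Lambda>4$. As $n\to\infty$,
\[
\inf_{\tilde f\text{ bona fide KDE}}\ \sup_{f_X\in\Sigma_r(s,\Lambda)}\E_{f_X}\|\tilde f-f_X\|_p\asymp\max\{\phi_n(s,p),\rho_n(p)\},
\]
with constants independent of $r$. The estimators in the infimum need not be linked. The rate is attained by the linked estimator \eqref{est} with $\alpha=4/5$ and the following parameters:
\begin{enumerate}
\item If $s>1$, then $t=n^{-2/(2\sigma+1)}$ and $\ell=n^{(\sigma-2)/(2\sigma+1)}$, where $\sigma=\min\{s,2\}$.
\item If $s\le1$, then $\sqrt t=\ell=\phi_n(s,p)^{1/s}$.
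\end{enumerate}
For $p<\infty$, the same holds for the risk $(\E_{f_X}\|\tilde f-f_X\|_p^p)^{1/p}$.
\end{theorem}
\begin{proof}See Appendix \ref{app:rates}.\end{proof}

Thus for $s\ge2$, the single choice $a=q^{4/5}$, $t=n^{-2/5}$ is optimal for all $p$ at once. The exponent comes from a local balance. Near $x=0$ the bias is of size $tx^{\alpha-1}$ and the standard deviation is of size $(n\sqrt t)^{-1/2}x^{-\alpha/4}$. The two singularities agree when $\alpha=4/5$, and $x^{-1/5}\in L^p$ exactly when $p<5$. Comparing $\phi_n$ with $\rho_n$ gives a complete classification.

\begin{corollary}[When the Classical Rate is Attainable]
Some bona fide KDE attains the rate $\phi_n(s,p)$ on $\Sigma_r(s,\Lambda)$ if and only if
\[
s\le1,\qquad\text{or}\qquad 1<s<2\ \text{ and }\ p\le\frac{2s+1}{s-1},\qquad\text{or}\qquad s=2\ \text{ and }\ p<5.
\]
In each of these cases the estimator \eqref{est} attains it.
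\end{corollary}

This region strictly contains the region $s\le2$, $p<4$ obtained for beta kernels in \cite{BK}, whose setting is $r=\Ne$.

The lower bound $\rho_n$ needs only two fixed polynomial densities. For $\eta\in(0,1]$, let
\[
g_0(x)=\frac{2(r+(1-r)x)}{1+r},\qquad g_1=g_0\cdot\big(1+\eta(q-\tfrac16)\big),
\]
with $g_0=1$ if $r=\Ne$. Since $g_0(x)+g_0(1-x)=2$, we have $\int g_0q=\int q=1/6$, so both are linked densities. Moreover, $g_0\ge1$ on one of the intervals $[0,1/2]$ and $[1/2,1]$. Call that interval $J$.

\begin{proposition}[Unavoidable Error near the Boundary]\label{prop:lower}
Let $\tilde f$ be any KDE with $Q\ge0$, and put
\[
e(x)=\frac1\eta\Big(\E_{g_0}|\tilde f(x)-g_0(x)|+\E_{g_1}|\tilde f(x)-g_1(x)|\Big).
\]
There are absolute constants $c>0$ and $n_0$ such that the following hold for $n\ge n_0$:
\begin{enumerate}
\item We have $e(x)\ge cn^{-1/3}$ for every $x\in J$ with $q(x)\le n^{-1/3}$.
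\item If also $\int_0^1Q(x,y)dx\le1$ for all $y$, then
\[
\frac1z\int_{\{q\le z\}}e(x)dx\ge c\,n^{-2/5}z^{-1/5}\qquad\text{for all }n^{-1/3}\le z\le\tfrac1{80}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

The saturation of non-negative convolution kernels at $n^{-2/5}$ is classical (see \cite{TS}). Proposition \ref{prop:lower} shows how the error of an arbitrary non-negative kernel must grow towards the boundary. Its first part does not use conservation of mass. Hence, for $p>5$, Theorem \ref{thm:rates} remains true with the infimum taken over all non-negative KDEs, including beta and gamma kernels.

\section{Conclusion}

A diffusivity vanishing like a fractional power removes the slope condition from the linked diffusion estimator, while preserving linearity, positivity, mass and the link. With the power $4/5$, no bona fide KDE has a better rate on any H\"older class in any $L^p$ norm. Faster rates require leaving this class, for example through signed kernels or non-linear dependence on the data. We have not studied finite-sample performance. Sharp constants in Theorem \ref{thm:rates}, and its multivariate analogue, are also left open.

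\appendix

\section{Proofs of Results in Section \ref{sec:model}}

Write $Ru(x)=u(1-x)$, so that $Ra=a$, and let $\langle\cdot,\cdot\rangle$ be the usual inner product of $L^2(0,1)$.

\subsection{Construction of the kernel}\label{app:wp}

We use the following standard theorem \cite[Chapter 1]{Ouhabaz}. Let a Hilbert space $\V$ be densely and continuously embedded in a Hilbert space $\mathcal H$. Let $\mathcal E$ be a bounded sesquilinear form on $\V$ with $\mathrm{Re}\,\mathcal E(u,u)\ge c\|u\|_\V^2-C\|u\|_{\mathcal H}^2$ for some $c>0$. Then the operator defined by $\mathcal E(u,v)=-(\A u,v)_{\mathcal H}$ for all $v\in\V$ generates a strongly continuous analytic semigroup, which maps $\mathcal H$ boundedly into $\V$ for $t>0$. The adjoint semigroup arises in the same way from the adjoint form.

\begin{proof}[Proof of Theorem \ref{thm:wp} and the first part of Theorem \ref{thm:bf}]
\emph{Step 1: the semigroup.} Let $\V$ be the Hilbert space of absolutely continuous $u$ with $\|u\|_\V^2=\|u\|_2^2+\|\sqrt a\,u'\|_2^2<\infty$. By Cauchy--Schwarz,
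\begin{equation}\label{osc}
|u(x)-u(y)|\le\Big|\int_x^y\frac1a\Big|^{1/2}\|\sqrt a\,u'\|_2.
\end{equation}
As $1/a\in L^1$, evaluation at $x$ is a bounded functional on $\V$ that depends norm-continuously on $x\in[0,1]$. Let $\V_r$ be the closed subspace of linked functions. It contains $\D_r$. For $r=\Ne$, the form $\frac12\int au'\bar v'$ on $\V$ yields the non-positive self-adjoint operator $\A_\Ne$.

For $r\in[0,\infty)$, set $w(x)=1-x+rx$ and $Mu=u+Ru+wu$. We have $w\ge0$, and $w\ge1/2$ on $[0,1/2]$. Hence, for $v\in L^2$ and either sign,
\begin{equation}\label{coer}
\langle v\pm Rv+wv,v\rangle=\tfrac12\|v\pm Rv\|_2^2+\int_0^1w|v|^2\ge\int_0^{1/2}\Big(|v\pm Rv|^2+\tfrac12|v|^2\Big)\ge\tfrac16\|v\|_2^2.
\end{equation}
So $(u,v)_{\mathcal H}=\langle u,Mv\rangle$ is an equivalent inner product on $L^2$. The formulas
\[
M^{-1}u=\frac{(1+Rw)u-Ru}{1+r+w\,Rw},\qquad Mu(0)-Mu(1)=u(0)-ru(1)
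\]
show that $M$ is an isomorphism from $\V_r$ onto $\V_1$. Define $\mathcal E(u,v)=\frac12\int au'\,\overline{(Mv)'}$ on $\V_r$. Since $(Mu)'=u'-R(u')+wu'+(r-1)u$, inequality \eqref{coer} with $v=\sqrt a\,u'$ gives
\[
2\,\mathrm{Re}\,\mathcal E(u,u)\ge\tfrac16\|v\|_2^2-|r-1|\|v\|_2\|u\|_2\ge\tfrac1{12}\|\sqrt a\,u'\|_2^2-3(r-1)^2\|u\|_2^2.
\]
The theorem quoted above therefore applies. Its operator maps $u\in\V_r$ to $g$ exactly when $\frac12\int au'\bar\varphi'=-\int g\bar\varphi$ for all $\varphi\in\V_1$. This says that $au'\in H^1$, $g=\frac12(au')'$ and $(au')(0)=(au')(1)$. The operator is thus $\A_r$.

\emph{Step 2: positivity and mass.} Let $\lambda>0$ be large, let $g\ge0$, and put $u=(\lambda-\A_r)^{-1}g$, which is real. Suppose that $(x_1,x_2)$ is a maximal open interval on which $u<0$, and that at each end either $u$ or the continuous function $au'$ vanishes. Then $(au')(x_1)\le0\le(au')(x_2)$, and we reach the contradiction
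\[
0>\lambda\int_{x_1}^{x_2}u=\int_{x_1}^{x_2}g+\tfrac12\big[au'\big]_{x_1}^{x_2}\ge0.
\]
This proves $u\ge0$ when $r=\Ne$. For $r\in[0,\infty)$ we fold the interval, a device familiar from skew Brownian motion \cite{HS}. The map $I+R$ sends $\D_r$ into $\D_\Ne$, and $\A_\Ne(I+R)=(I+R)\A_r$. Hence $u+Ru=(\lambda-\A_\Ne)^{-1}(g+Rg)\ge0$, and in particular $(1+r)u(1)\ge0$. So $u\ge0$ at both $0$ and $1$, and the same contradiction shows that $u\ge0$.

The formula $P_tg=\lim_{k\to\infty}(I-\frac tk\A_r)^{-k}g$ now gives positivity of $P_t$ and $(I+R)P_t=P_t^\Ne(I+R)$, where $P_t^\Ne$ is the semigroup for $r=\Ne$. Consequently, for every $r$,
\begin{equation}\label{dom}
0\le P_tg\le P_t^\Ne(g+Rg)\qquad(g\ge0).
\end{equation}
Also $\int\A_ru=0$ on $\D_r$, so $P_t^*1=1$. Here $P_t^*$ is the adjoint for $\langle\cdot,\cdot\rangle$.

\emph{Step 3: the kernel.} We have $P_t^*=MP_t^\dagger M^{-1}$, where $P_t^\dagger$ is the adjoint in $\mathcal H$ (take $M=I$ if $r=\Ne$). Thus $P_t^*$ maps $L^2$ boundedly into $\V$. It follows that $P_t^*\varphi(y)=\langle\varphi,k_{t,y}\rangle$ for some $k_{t,y}\in L^2$ depending continuously on $y$. The semigroup law gives $k_{t+\tau,y}=P_\tau k_{t,y}$. Therefore $k_{t,y}\in\D_r$, and $y\mapsto k_{t,y}$ is continuous into $\V$. The function $K_t(x,y)=k_{t,y}(x)$ is then jointly continuous and is the kernel of $P_t$. By Step 2, $K_t(\cdot,y)$ is a linked probability density for each $y$.

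By analyticity, $\int k_{t,y}\,df_0(y)$ satisfies the equation and boundary conditions. If $\varphi\in C_c^\infty(0,1)$, then $\A_r^*\varphi=\frac12(a\varphi')'$ is bounded, and so $\|P_t^*\varphi-\varphi\|_\infty\le t\|\A_r^*\varphi\|_\infty$. Hence the probability measures $K_t(x,y)dx$ converge weakly to $\delta_y$ for $y\in(0,1)$. Dominated convergence gives the initial condition. Finally, any solution satisfies $f(\cdot,t+\varepsilon)=P_tf(\cdot,\varepsilon)$. Letting $\varepsilon\downarrow0$ and using continuity of $K_t(x,\cdot)$ proves uniqueness.
\end{proof}

\subsection{Kernel bounds}

For $0<t\le\ell^2$, define the boundary bandwidth and the local bandwidth by
\[
b_t=(t\ell^{-\alpha})^{1/(2-\alpha)},\qquad h_t(x)=\max\big\{b_t,\sqrt{ta(x)}\big\}.
\]
Then $b_t\le\sqrt t\le\ell$, $b_{t/2}\ge b_t/2$ and $h_{t/2}\ge h_t/2$. Writing $\vee$ for the maximum, we also have
\begin{equation}\label{h}
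t=\ell^\alpha b_t^{2-\alpha},\qquad h_t^2=\min\big\{t,\ b_t^{2-\alpha}(q\vee b_t)^\alpha\big\}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $1\le p\le\infty$. For all $t>0$, $\|P_t\|_{p\to p}\le2$. For $0<t\le\ell^2$, with $C=C(\alpha)$,
\begin{gather}
\|K_t(x,\cdot)\|_2^2+\|K_t(\cdot,x)\|_2^2\le\frac C{h_t(x)},\qquad K_t(x,y)\le\frac C{\sqrt{h_t(x)h_t(y)}},\label{kb}\\
\|P_t\|_{1\to p}\le Cb_t^{1/p-1},\qquad\|P_t\|_{p\to\infty}\le Cb_t^{-1/p}.\label{smooth}
\end{gather}
\end{lemma}

\begin{proof}
Let $u=P_t^\Ne g$ with $\|g\|_2=1$. The spectral theorem gives $\|u\|_2\le1$ and $\|\sqrt a\,u'\|_2^2\le2\sup_{\lambda\ge0}\lambda\exp(-2\lambda t)\le1/t$. Average \eqref{osc} over $y$ in an interval $I\ni x$, and take the supremum over $g$. This yields
\begin{equation}\label{diag}
\|K_t^\Ne(x,\cdot)\|_2^2\le\frac2{|I|}+\frac2t\int_I\frac1a.
\end{equation}
By symmetry assume $x\le1/2$, and take $I=[x,x+h/4]\subset[0,3/4]$ with $h=h_t(x)$. On $I$ we have $a(y)\ge\frac14\min\{1,(y/\ell)^\alpha\}$. If $h^2=ta(x)$, then $a\ge a(x)/4$ on $I$, so $\int_I1/a\le t/h$. If $h=b_t$, then
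\[
\int_I\frac1a\le4\int_0^{b_t}(y/\ell)^{-\alpha}dy=\frac4{1-\alpha}\,\frac th.
\]
In both cases \eqref{diag} is at most $C/h_t(x)$. The kernel $K^\Ne_t$ is symmetric and $K_t^\Ne(x,y)=\langle K^\Ne_{t/2}(x,\cdot),K^\Ne_{t/2}(y,\cdot)\rangle$, so \eqref{kb} holds for $r=\Ne$.

In general, \eqref{dom} gives $K_t(x,y)\le K_t^\Ne(x,y)+K_t^\Ne(x,1-y)$. Since $Rh_t=h_t$, this proves \eqref{kb}. It also gives $\int K_t(x,y)dy\le2$. Together with $\int K_t(x,y)dx=1$, this implies $\|P_t\|_{p\to p}\le2$. Combining these two integral bounds with $K_t\le C/b_t$ and H\"older's inequality gives \eqref{smooth}.
\end{proof}

\subsection{Bias and stochastic error}\label{app:err}

The constants in the next two lemmas do not depend on $r$, $\ell$, $t$ or $n$.

\begin{lemma}\label{lem:bias}
Let $0<s\le2$, $0<t\le\ell^2$ and $1\le p\le\infty$. If $g$ is linked, then
\[
\|P_tg-g\|_p\le C(\alpha,s)\|g\|_{(s)}\Big(t^{s/2}+t^{-(1-s)_+/2}\,b_t^{2-\alpha}\big\|(q\vee b_t)^{\alpha-1}\big\|_p\Big).
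\]
\end{lemma}

\begin{proof}
Assume $\|g\|_{(s)}=1$ and write $b=b_t$. Extend $g$ to $\mathbb R$ by constants if $s\le1$, and by its tangent lines if $s>1$. Convolve with a smooth, even, compactly supported mollifier at scale $\sqrt t$. Then add an affine function, of size $\mathcal O(t^{s/2})$, to restore the two endpoint values. The result is a smooth linked function $u$ with
\[
\|u-g\|_\infty\le Ct^{s/2},\qquad\|u'\|_\infty\le Ct^{-(1-s)_+/2},\qquad\|u''\|_\infty\le Ct^{s/2-1}.
\]
By \eqref{key}, $P_tu-u=\frac12\int_0^tP_\tau(au''+a'u')d\tau$. Positivity and Lemma \ref{lem:kernel} give
\[
\|P_tg-g\|_p\le Ct^{s/2}+Ct^{-(1-s)_+/2}\int_0^t\big\|P_\tau|a'|\big\|_p\,d\tau.
\]
Split $|a'|=w_1+w_2$, where $w_1=|a'|\mathbf 1_{\{q>b\}}$. Since $|a'|\le\ell^{-\alpha}q^{\alpha-1}$, the contribution of $w_1$ to the integral is at most
\[
2t\|w_1\|_p\le2b^{2-\alpha}\|(q\vee b)^{\alpha-1}\|_p.
\]
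As $a$ is monotone on each half of $[0,1]$, we have $\|w_2\|_1\le2(b/\ell)^\alpha=2b^2/t$. Also $b_\tau=b(\tau/t)^{1/(2-\alpha)}$, where $1/(2-\alpha)<1$. By \eqref{smooth}, the contribution of $w_2$ is at most
\[
\frac{Cb^2}t\int_0^tb_\tau^{1/p-1}d\tau\le Cb^{1+1/p}\le Cb^{2-\alpha}\|(q\vee b)^{\alpha-1}\|_p.
\]
The last step uses $q\le b$ on $[0,b]$.
\end{proof}

With $s=1$ and $p=\infty$, the lemma gives $\|P_tg-g\|_\infty=\mathcal O(\sqrt t)$ for linked Lipschitz functions. These are uniformly dense among linked continuous functions, and $\|P_t\|_{\infty\to\infty}\le2$. This completes the proof of Theorem \ref{thm:bf}.

We next recall Bernstein's inequality \cite[Chapter 2]{BLM}. Let $\bar Y$ be the mean of $n$ independent copies of $Y$, where $|Y|\le B$ and $\E Y^2\le v$. For an absolute constant $C$ and all $u>0$,
\begin{equation}\label{bern}
\mathbb P\big(|\bar Y-\E Y|>C(\sqrt{vu/n}+Bu/n)\big)\le2\exp(-u).
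\end{equation}
Integrating the tail gives $(\E|\bar Y-\E Y|^m)^{1/m}\le C'(\sqrt{vm/n}+Bm/n)$ for $m\ge2$.

\begin{lemma}\label{lem:stoch}
Let $\|f_X\|_\infty\le\Lambda$, $0<t\le\ell^2$ and $2\le m\le nb_t$. Put $Z_t=f(\cdot,t)-P_tf_X$. With $C=C(\alpha,\Lambda)$,
\[
\big(\E\|Z_t\|_m^m\big)^{1/m}\le C\sqrt{\frac mn}\,\|h_t^{-1/2}\|_m,\qquad
\E\|Z_t\|_\infty\le Cb_t^{-1/m}\sqrt{\frac mn}\,\|h_t^{-1/2}\|_m.
\]
\end{lemma}

\begin{proof}
Apply the moment bound to $Y=K_t(x,X_1)$. By \eqref{kb} we may take $v=C/h_t(x)$ and $B=C(h_t(x)b_t)^{-1/2}$. This gives $(\E|Z_t(x)|^m)^{1/m}\le C\sqrt{m/(nh_t(x))}$, even for $m\le2nb_t$. Integration in $x$ proves the first bound. For the second, $Z_t=P_{t/2}Z_{t/2}$, so $\|Z_t\|_\infty\le Cb_t^{-1/m}\|Z_{t/2}\|_m$ by \eqref{smooth}. Now use the first bound at time $t/2$.
\end{proof}

\section{Proofs of Results in Section \ref{sec:amise}}

\subsection{Proof of Theorem \ref{thm:amise}}\label{app:amise}

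\begin{proof}
By \eqref{key}, $f_X$ lies in the domain of the generator. Hence $(P_tf_X-f_X)/t\to\frac12(af_X')'$ in $L^2$, which is part 2. For part 1,
\[
n\int_0^1\mathrm{Var}_{f_X}[f(x,t)]dx=\int_0^1f_X(y)\|K_t(\cdot,y)\|_2^2\,dy-\|P_tf_X\|_2^2.
\]
The last term is bounded. By \eqref{kb}, $\sqrt t\|K_t(\cdot,y)\|_2^2\le Ca(y)^{-1/2}$, which is integrable. By dominated convergence, it suffices to prove that
\begin{equation}\label{lim}
\lim_{t\downarrow0}\sqrt t\,\|K_t(\cdot,y)\|_2^2=\frac1{2\sqrt{\pi a(y)}}\qquad\text{for each }y\in(0,1).
\end{equation}
Fix $y$ and choose $\zeta\in C_c^\infty(0,1)$ equal to $1$ near $y$. Let $G_\tau$ be the normal density with mean $y$ and variance $a(y)\tau$, and put $v_\tau=\zeta G_\tau\in\D_r$. Then
\[
F_\tau:=(\partial_\tau-\A_r)v_\tau=\tfrac12\zeta\big[(a(y)-a)G_\tau''-a'G_\tau'\big]-a\zeta'G_\tau'-\tfrac12(a\zeta')'G_\tau.
\]
The last two terms are supported away from $y$ and are bounded uniformly in $\tau\in(0,2]$. The function $a$ is Lipschitz on the support of $\zeta$, and $\|(\cdot-y)G_\tau''\|_2+\|G_\tau'\|_2\le C_y\tau^{-3/4}$. Thus $\|F_\tau\|_2\le C_y\tau^{-3/4}$. For $t,\varepsilon\in(0,1]$, Duhamel's formula gives
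\[
\|v_{t+\varepsilon}-P_tv_\varepsilon\|_2=\Big\|\int_0^tP_{t-\tau}F_{\tau+\varepsilon}\,d\tau\Big\|_2\le C_yt^{1/4}.
\]
Let $\varepsilon\downarrow0$. Continuity of $K_t$ yields $\|v_t-K_t(\cdot,y)\|_2\le C_yt^{1/4}$. Since $\sqrt t\|v_t\|_2^2\to1/(2\sqrt{\pi a(y)})$, this proves \eqref{lim}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cv}}\label{app:cv}

\begin{proof}
Put $\Delta_t=\|\hat f_t-f_X\|_2^2$, and let $t_0$ minimize $\E\Delta_t$ over $\mathcal T$. Define $S(g)=n_2^{-1}\sum_{k>n_1}g(X_k)-\int gf_X$. The selection criterion equals $\Delta_t-\|f_X\|_2^2-2S(\hat f_t)$, so
\[
\Delta_{\hat t}\le\Delta_{t_0}+2S(\hat f_{\hat t}-\hat f_{t_0}).
\]
By the semigroup law, $B:=\max_{t\in\mathcal T}\|\hat f_t\|_\infty\le2\|\hat f_{1/n}\|_\infty$. Since $b_{1/n}=n^{-1/(2-\alpha)}$, we have $n_1b_{1/n}\ge\log n$ for large $n$. Lemma \ref{lem:stoch} with $m=\log n$ then gives $\E B\le C$.

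Condition on $X_1,\ldots,X_{n_1}$. We have $|\hat f_t-\hat f_{t_0}|\le B$ and $\int(\hat f_t-\hat f_{t_0})^2f_X\le2\Lambda(\Delta_t+\Delta_{t_0})$. Let $\varepsilon=1/\log n$. By \eqref{bern} and a union bound, with conditional probability at least $1-2\exp(-u)$,
\[
2S(\hat f_t-\hat f_{t_0})\le\varepsilon(\Delta_t+\Delta_{t_0})+C\Big(\frac\Lambda\varepsilon+B\Big)\frac{u+\log n}{n_2}\qquad\text{for all }t\in\mathcal T.
\]
Integrating in $u$ and taking expectations gives
\[
(1-\varepsilon)\E\Delta_{\hat t}\le(1+\varepsilon)\E\Delta_{t_0}+C\log^3n/n,
\]
which is the stated inequality. The last assertion follows from Theorem \ref{thm:amise}, because $n_1\sim n$ and $\mathcal T$ contains a point $t^*(1+o(1))$.
\end{proof}

\section{Proofs of Results in Section \ref{sec:rates}}

\subsection{Proof of Proposition \ref{prop:lower}}\label{app:lower}

Define measures $\nu_x(dy)=Q(x,y)g_0(y)dy$, and write $\nu_x(\varphi)=\int\varphi\,d\nu_x$. The absolute bias is at most the mean absolute error, and $g_0q=\eta^{-1}g_1-(\eta^{-1}-\frac16)g_0$. Hence
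\begin{equation}\label{mom}
|\nu_x(1)-g_0(x)|\le e(x),\qquad|\nu_x(q)-g_0(x)q(x)|\le e(x).
\end{equation}
We will also use that $\int_Ag_0=|A|$ whenever $A$ is symmetric about $1/2$, and that
\begin{equation}\label{level}
\{q\le z\}\subset[0,2z]\cup[1-2z,1].
\end{equation}
The first step is to show that a concentrated kernel has a large stochastic error. No moment assumption on $Q$ is needed.

\begin{lemma}\label{lem:conc}
Let $x\in J$ with $e(x)\le1/2$, and let $1/n\le\varepsilon\le1/20$. Suppose that a Borel set $A$ satisfies $\int_Ag_0\le\varepsilon$ and $\nu_x(A^c)\le1/4$. Then $e(x)\ge\frac1{51}(n\varepsilon)^{-1/2}$.
\end{lemma}

\begin{proof}
Enlarge $A$ so that $\int_Ag_0=\varepsilon$, and sample from $g_0$. By \eqref{mom}, $\mu:=\E\tilde f(x)=\nu_x(1)$ lies in $[1/2,5/2]$. So $\nu_x(A)-\varepsilon\mu\ge1/4-1/8=1/8$. Let $W=\sum_k(\mathbf 1_A(X_k)-\varepsilon)$. Then
\[
\E\big[\tilde f(x)-\mu\,\big|\,\mathbf 1_A(X_1),\ldots,\mathbf 1_A(X_n)\big]=\frac{\nu_x(A)-\varepsilon\mu}{\varepsilon(1-\varepsilon)}\,\frac Wn.
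\]
The centered binomial variable $W$ has variance $v\ge n\varepsilon/2\ge1/2$, and $\E W^4\le3v^2+v\le5v^2$. H\"older's inequality gives $\E|W|\ge v^{3/2}(\E W^4)^{-1/2}\ge\sqrt{n\varepsilon/10}$. By Jensen's inequality,
\[
2e(x)\ge\E|\tilde f(x)-\mu|\ge\frac{\E|W|}{8n\varepsilon}\ge\frac1{8\sqrt{10\,n\varepsilon}}.
\]
Since $16\sqrt{10}<51$, the lemma follows.
\end{proof}

The second step shows that a small bias forces concentration. Using a few test functions to control a positive operator is in the spirit of Korovkin \cite{Korovkin}.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
\emph{Part 1.} Put $z=n^{-1/3}$. We may assume $e(x)\le z$. Then \eqref{mom} gives $\nu_x(q)\le3z$, so $A=\{q\le12z\}$ has $\nu_x(A^c)\le1/4$ by Markov's inequality. By \eqref{level}, $|A|\le48z$. For large $n$, Lemma \ref{lem:conc} with $\varepsilon=48z$ gives $e(x)\ge cn^{-1/3}$.

\emph{Part 2.} Put $\omega=n^{-2/5}z^{-1/5}$. The condition $z\ge n^{-1/3}$ says that $\omega\le z$. Let $\kappa=10^{-3}$, and suppose for a contradiction that
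\begin{equation}\label{contra}
\int_{\{q\le z\}}e\le\kappa z\omega.
\end{equation}
Let $\varphi=(z-q)_+$ and $D(x)=\int(\varphi(x)-\varphi(y))^2\nu_x(dy)$. Expanding the square,
\[
\int_0^1D=\int_0^1\varphi(x)^2\nu_x(1)dx-2\int_0^1\varphi(x)\nu_x(\varphi)dx+\int_0^1\nu_x(\varphi^2)dx.
\]
All terms are finite, because $\int Q(x,y)dx\le1$. For the same reason, the third is at most $\int\varphi^2g_0$. In the first, use $\nu_x(1)\le g_0(x)+e(x)$. In the second, positivity and \eqref{mom} give
\[
\nu_x(\varphi)\ge\nu_x(z-q)\ge g_0(x)\varphi(x)-(1+z)e(x)\qquad\text{when }q(x)\le z.
\]
The multiples of $\int\varphi^2g_0$ cancel, and $0\le\varphi\le z$. We obtain
\begin{equation}\label{energy}
\int_0^1D\le\big(z^2+2z(1+z)\big)\int_{\{q\le z\}}e\le3\kappa z^2\omega.
\end{equation}
Let $I\subset J$ be the interval of length $z/2$ adjacent to the boundary of $[0,1]$. By \eqref{contra}, \eqref{energy} and Markov's inequality, each of the inequalities
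\[
e(x)\le6\kappa\omega,\qquad D(x)\le18\kappa z\omega
\]
fails on at most one third of $I$. Fix $x\in I$ satisfying both, and note that $q(x)\le z/2$.

Let $\theta=\frac12\sqrt{z\omega}\le z/2$ and $A=\{y:|q(y)-q(x)|<\theta\}$. If $y\notin A$, then $|\varphi(x)-\varphi(y)|\ge\theta$. Indeed, this difference is $|q(y)-q(x)|$ if $q(y)\le z$, and is $\varphi(x)\ge z/2$ otherwise. Hence
\[
\nu_x(A^c)\le D(x)/\theta^2\le72\kappa<1/4.
\]
The symmetric set $A$ lies in $\{q\le z\}$, where $|q'|=\sqrt{1-4q}\ge1/2$. Therefore $\int_Ag_0=|A|\le\varepsilon$, where $\varepsilon:=8\theta=4n^{-1/5}z^{2/5}$. We have $1/n\le\varepsilon\le4z\le1/20$ and $n\varepsilon=4/\omega^2$. Lemma \ref{lem:conc} now gives $e(x)\ge\omega/102>6\kappa\omega$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rates}}\label{app:rates}

\begin{proof}[Proof of the upper bound]
Let $\alpha=4/5$, and suppose first that $s>1$. The stated parameters satisfy $t\le\ell^2\le1$ and $t\ell^{-4/5}=n^{-2/5}$, so $b:=b_t=n^{-1/3}$. Put $W_p=\|(q\vee b)^{-1/5}\|_p$. Direct integration shows that $W_p$ is of order $1$, $(\log n)^{1/5}$ or $b^{1/p-1/5}$, according as $p<5$, $p=5$ or $p>5$. Thus $n^{-2/5}W_p\asymp\rho_n(p)$. Lemma \ref{lem:bias} with smoothness $\sigma$, and \eqref{h}, give
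\begin{align*}
\|P_tf_X-f_X\|_p&\le C\big(t^{\sigma/2}+b^{6/5}W_p\big),\\
n^{-1/2}\|h_t^{-1/2}\|_p&\le n^{-1/2}t^{-1/4}+n^{-1/2}b^{-3/10}W_p.
\end{align*}
Here $b^{6/5}=n^{-1/2}b^{-3/10}=n^{-2/5}$ and $t^{\sigma/2}=n^{-1/2}t^{-1/4}=n^{-\sigma/(2\sigma+1)}$. So both right-hand sides are at most
\[
C\big(n^{-\sigma/(2\sigma+1)}+\rho_n(p)\big)\le C\max\{\phi_n(s,p),\rho_n(p)\}.
\]
For $p<\infty$, apply Lemma \ref{lem:stoch} with $m=\max\{p,2\}$, noting that $\rho_n(m)=\rho_n(p)$. This bounds both versions of the risk. For $p=\infty$, fix $m>5$ with $\frac13+\frac1{3m}\le\frac\sigma{2\sigma+1}$, which is possible since $\sigma>1$. The second bound of Lemma \ref{lem:stoch} gives $\E\|Z_t\|_\infty\le Cb^{-1/m}\rho_n(m)=Cn^{-1/3}$.

Now let $s\le1$. Then $h_t\equiv b_t=\sqrt t$, and Lemma \ref{lem:bias} bounds the bias uniformly by $Ct^{s/2}=C\phi_n(s,p)$. Use Lemma \ref{lem:stoch} with $m=\max\{p,2\}$ if $p<\infty$, and with $m=\log n$ if $p=\infty$. In the latter case $b_t^{-1/m}$ is bounded. In both cases the stochastic error is at most $C(m/(n\sqrt t))^{1/2}\le C\phi_n(s,p)$.
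\end{proof}

\begin{proof}[Proof of the lower bound]
It suffices to treat the smaller risk $\E\|\tilde f-f_X\|_p$.

\emph{The term $\rho_n$.} We have $\|g_0\|_{(s)}\le4<\Lambda$. Hence $g_0,g_1\in\Sigma_r(s,\Lambda)$ for some $\eta=\eta(s,\Lambda)>0$. By Minkowski's inequality,
\[
\max_{i=0,1}\E_{g_i}\|\tilde f-g_i\|_p\ge\tfrac\eta2\|e\|_p.
\]
For $p>5$, part 1 of Proposition \ref{prop:lower} gives $\|e\|_p\ge cn^{-1/3-1/(3p)}$. For $p<5$, part 2 with $z=1/80$ gives $\|e\|_p\ge\|e\|_1\ge cn^{-2/5}$. For $p=5$, part 2 and \eqref{level} give
\[
\frac1u\int_0^u(e+Re)\ge cn^{-2/5}u^{-1/5}\qquad\text{for }2n^{-1/3}\le u\le\tfrac1{40}.
\]
By Hardy's inequality, the $L^5$ norm of the left-hand side is at most $\frac54\|e+Re\|_5\le\frac52\|e\|_5$. Therefore
\[
\|e\|_5^5\ge cn^{-2}\int_{2n^{-1/3}}^{1/40}\frac{du}u\ge c'n^{-2}\log n.
\]

\emph{The term $\phi_n$.} This is the classical bound, valid for all estimators, and we only check that the link does not affect it. We use \cite[Theorem 2.5]{Tsybakov} in the following form. Suppose that $g_0$ and $L\ge2$ further densities are pairwise $2\Delta$-separated in a given norm. Suppose also that the Kullback--Leibler divergence of each sample law from that under $g_0$ is at most $\frac1{10}\log L$. Then the minimax risk in that norm is at least $c\Delta$, for an absolute $c>0$.

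Split $J$ into $N$ intervals $[x_i,x_i+\varepsilon]$, where $\varepsilon=1/(2N)$. Fix a non-zero $\chi\in C_c^\infty(0,1)$ with $\int\chi=0$. For $\xi\in\{0,1\}^N$, set
\[
g^\xi(x)=g_0(x)+\gamma\varepsilon^s\sum_{i=1}^N\xi_i\,\chi\Big(\frac{x-x_i}\varepsilon\Big).
\]
The endpoint values are unchanged, so $g^\xi\in\Sigma_r(s,\Lambda)$ for small $\gamma=\gamma(s,\Lambda)$. As $g_0\ge1$ on $J$, the divergence is at most $n\|g^\xi-g_0\|_2^2\le C\gamma^2n\varepsilon^{2s+1}\sum_i\xi_i$. Choose $N$ so that $\varepsilon^s\asymp\phi_n(s,p)$.

For $p<\infty$, the Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsybakov} supplies $L\ge2^{N/8}$ vectors which, together with $0$, have pairwise Hamming distance at least $N/8$. For $p=\infty$, take the $L=N$ unit vectors. In either case the densities are $c\gamma\varepsilon^s$-separated in $L^p$, and the divergence condition holds for small $\gamma$. The risk is therefore at least $c\,\phi_n(s,p)$.
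\end{proof}

\end{document}
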